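\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\bd}{\partial}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[On the weak continuity of parallel surface measures]{On the weak continuity of parallel surface measures. A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rataj and Winter showed that the surface measure of the $r$-parallel set of a compact set $A\subset\R^d$ is weakly continuous in $r$ wherever the parallel volume is differentiable. We give a short proof, in which two parallel surfaces are compared directly by moving each point of the outer one towards a nearest point of $A$. Beyond elementary measure theory, only the coarea formula for Lipschitz functions is used. The same argument yields one-sided weak limits at every positive radius.
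\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $A\subset\R^d$, $d\geq1$, be a nonempty compact set with distance function $d_A(x):=\min_{a\in A}|x-a|$. For $r>0$, consider the \emph{open parallel set}
\[
A_r:=\{x\in\R^d:\ d_A(x)<r\},
\]
its volume $V_A(r):=\lambda_d(A_r)$ and its surface area $S_A(r):=\Ha^{d-1}(\bd A_r)$. Here $\lambda_d$ is Lebesgue measure and $\Ha^{d-1}$ is $(d-1)$-dimensional Hausdorff measure. Starting from an inequality of Kneser \cite{Kn51}, Stach\'o \cite{St76} proved that $V_A$ has one-sided derivatives $(V_A)'_\pm$ everywhere on $(0,\infty)$ and that they agree outside a countable set. Hug, Last and Weil \cite[Corollary~4.6]{HLW04} computed $(V_A)'_+$ from their Steiner formula for closed sets. Rataj and Winter \cite{RW10} showed that, wherever $V_A'$ exists, $S_A$ is continuous and equals $V_A'$. Local versions of the derivative formulas are found in \cite{Wi19}, and anisotropic ones in \cite{CLV21,HS22}.

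The number $S_A(r)$ is the total mass of the \emph{parallel surface measure}
\[
S_A(r,\cdot):=\Ha^{d-1}(\bd A_r\cap\cdot\,).
\]
The purpose of this note is to give a simple proof of the following theorem, the main result of \cite{RW25}.

\begin{thm}[Rataj and Winter {\cite[Theorem~1.1]{RW25}}]\label{thm:main}
Suppose that the volume function $V_A$ of a nonempty compact set $A\subset\R^d$ is differentiable at $r_0>0$. Then $r\mapsto S_A(r,\cdot)$ is weakly continuous at $r_0$, that is,
\[
\lim_{r\to r_0}\int_{\bd A_r}f\,d\Ha^{d-1}=\int_{\bd A_{r_0}}f\,d\Ha^{d-1}
\]
for every bounded continuous function $f:\R^d\to\R$.
\end{thm}

The only earlier proof we know of is the one in \cite{RW25}. It first establishes continuity of the surface area lying over a fixed Borel subset of the normal bundle of $A$. This step rests on the localized formula for the right derivative \cite{HLW04,Wi19}, on the theory of Kneser functions, on the rectifiability of $\bd A_r$, and on the equality of Minkowski content and Hausdorff measure for rectifiable sets. Weak limits are then extracted by Prokhorov's theorem and identified on the set of points with a unique nearest point in $A$.

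The proof below needs none of these tools, nor any of the results on $V_A$ and $S_A$ quoted above. For $s<r$, we map $\bd A_r$ into $\bd A_s$ by moving each point a distance $r-s$ towards a nearest point of $A$. This map retains at least the fraction $s/r$ of every distance. So, after normalization by $r^{d-1}$ and $s^{d-1}$, each piece of the outer surface is matched by a nearby piece of the inner surface with at least the same measure. The two normalized measures are therefore close as soon as the radii and the total masses are close. The normalized total mass is monotone in the radius, and by the coarea formula a jump of it is a corner of $V_A$.

The map is not new. It is the \emph{approach map} of T\'oth \cite{To18}, who estimated its effect on distances and on Hausdorff measures, and combined this with the coarea formula to compare volumes in a study of oscillation functions. Lemma~\ref{lem:map} below is a special case of \cite[Propositions~3.3 and~3.4]{To18}. T\'oth integrates a differential inequality, whereas we read the estimate off the classical monotonicity of the nearest point map. The monotonicity of $r^{1-d}S_A(r)$ is a differentiated form of Kneser's inequality, and both it and Lemma~\ref{lem:diff} can also be deduced from \cite{St76,RW10}. Our contribution is the observation that this one map controls the surface measures at all radii, and so gives the whole of Theorem~\ref{thm:main}.

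Section~\ref{s_map} treats the map and Section~\ref{s_diff} the total masses. Theorem~\ref{thm:main} is proved in Section~\ref{s_proof}. Section~\ref{s_nondiff}, which is not needed for the theorem, records what the argument gives at the remaining radii.

\section{Comparison of two parallel surfaces}\label{s_map}

Throughout, $A\subset\R^d$ is nonempty and compact. We work with the normalized measures and their total masses,
\[
\sigma_r:=r^{1-d}S_A(r,\cdot),\qquad m(r):=\sigma_r(\R^d)=r^{1-d}S_A(r),\qquad r>0.
\]
We regard $\Ha^{d-1}$ as an outer measure, defined on all subsets of $\R^d$. It is immediate from the definition that an $L$-Lipschitz map, defined on any such subset, increases $\Ha^{d-1}$ by a factor of at most $L^{d-1}$.

For each $x\in\R^d$ choose a point $p(x)\in A$ with $|x-p(x)|=d_A(x)$. The choice is arbitrary and need not be measurable. We have
\begin{equation}\label{eq:segment}
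d_A\big(tx+(1-t)p(x)\big)=t\,d_A(x),\qquad 0\leq t\leq 1.
\end{equation}
Indeed, `$\leq$' holds because $p(x)\in A$, and `$\geq$' because $d_A$ is $1$-Lipschitz. Letting $t\nearrow1$ shows that every $x$ with $d_A(x)=r>0$ is a limit of points of $A_r$. Hence $\bd A_r=\{d_A=r\}$.

\begin{lem}[cf.\ {\cite[Propositions~3.3 and~3.4]{To18}}]\label{lem:map}
For $0<s<r$ there is a map $T:\bd A_r\to\bd A_s$ such that $|T(x)-x|=r-s$ for all $x\in\bd A_r$ and
\begin{equation}\label{eq:area}
r^{1-d}\,\Ha^{d-1}(E)\leq s^{1-d}\,\Ha^{d-1}(T(E))\qquad\text{for all }E\subset\bd A_r.
\end{equation}
In particular, $m:(0,\infty)\to[0,\infty]$ is nonincreasing.
\end{lem}

\begin{proof}
Put $t:=s/r$ and $T(x):=tx+(1-t)p(x)$. Then $|T(x)-x|=r-s$, and $T(x)\in\bd A_s$ by \eqref{eq:segment}. Let $x,y\in\bd A_r$ and write $a:=p(x)$, $b:=p(y)$. Since these are nearest points,
\[
2\langle x-y,a-b\rangle=\big(|x-b|^2-|x-a|^2\big)+\big(|y-a|^2-|y-b|^2\big)\geq0,
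\]
and therefore
\[
|T(x)-T(y)|^2=|t(x-y)+(1-t)(a-b)|^2\geq t^2|x-y|^2.
\]
Thus $T$ is injective and $T^{-1}:T(E)\to E$ is $(r/s)$-Lipschitz, which gives \eqref{eq:area}. For the last assertion take $E=\bd A_r$.
\end{proof}

\section{A characterization of differentiability points}\label{s_diff}

We use the coarea formula in the following form, see \cite[Sections~3.1.2 and~3.4.2]{EG92}. A Lipschitz function $u:\R^d\to\R$ is differentiable almost everywhere, and for every Borel set $B\subset\R^d$,
\begin{equation}\label{eq:coarea}
\int_B|\nabla u|\,d\lambda_d=\int_\R\Ha^{d-1}(B\cap\{u=t\})\,dt.
\end{equation}

\begin{lem}\label{lem:diff}
The function $m$ is finite, and $(V_A)'_\pm(r)=r^{d-1}m(r\pm)$ for all $r>0$, where $m(r\pm)$ are the one-sided limits of $m$. Consequently, $V_A$ is differentiable at $r$ if and only if $m$ is continuous at $r$.
\end{lem}

\begin{proof}
If $d_A$ is differentiable at $x\notin A$, then $|\nabla d_A(x)|=1$, since $d_A$ is $1$-Lipschitz and, by \eqref{eq:segment}, decreases at unit rate in the direction of $p(x)$. So \eqref{eq:coarea} with $u=d_A$ and $B=A_r\setminus A_s$ reads
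\[
V_A(r)-V_A(s)=\int_s^r t^{d-1}m(t)\,dt,\qquad 0<s<r.
\]
The left side is finite and $m\geq m(r)$ on $(s,r)$, so $m(r)<\infty$ for every $r>0$. Being monotone, $m$ then has finite one-sided limits, and the formula for $(V_A)'_\pm$ follows from the integral. The last assertion holds because $m(r+)\leq m(r)\leq m(r-)$.
\end{proof}

\section{Proof of the main result}\label{s_proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $R>r_0$. The compact set $K:=\{d_A\leq R\}$ carries $\sigma_r$ for all $r\leq R$, so by linearity it suffices to consider continuous functions $f:K\to[0,1]$. By uniform continuity,
\[
\omega(h):=\sup\{|f(x)-f(y)|:\ x,y\in K,\ |x-y|\leq h\}\to0\quad\text{as }h\searrow0.
\]

Let $0<s<r\leq R$. For every $u>0$, the map $T$ of Lemma~\ref{lem:map} sends $\bd A_r\cap\{f>u\}$ into $\bd A_s\cap\{f+\omega(r-s)>u\}$. Hence, by \eqref{eq:area},
\[
\sigma_r(\{f>u\})\leq\sigma_s(\{f+\omega(r-s)>u\}).
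\]
Integration over $u\in(0,\infty)$ gives
\begin{equation}\label{eq:one}
\int f\,d\sigma_r-\int f\,d\sigma_s\leq\omega(r-s)\,m(s).
\end{equation}
The function $1-f$ has the same modulus $\omega$, and for it \eqref{eq:one} becomes
\[
\int f\,d\sigma_s-\int f\,d\sigma_r\leq\omega(r-s)\,m(s)+m(s)-m(r).
\]
Since $m(s)\geq m(r)$, the two inequalities together yield
\begin{equation}\label{eq:two}
\Big|\int f\,d\sigma_r-\int f\,d\sigma_s\Big|\leq\omega(r-s)\,m(s)+m(s)-m(r).
\end{equation}

By Lemma~\ref{lem:diff}, $m$ is continuous at $r_0$. So the right side of \eqref{eq:two} tends to $0$ both for $s=r_0$, $r\searrow r_0$ and for $r=r_0$, $s\nearrow r_0$. Thus $r\mapsto\int f\,d\sigma_r$ is continuous at $r_0$, and multiplication by $r^{d-1}$ finishes the proof.
\end{proof}

\section{One-sided limits at non-differentiability points}\label{s_nondiff}

The hypothesis of Theorem~\ref{thm:main} is also necessary, as one sees by taking $f=1$ and using Lemma~\ref{lem:diff}. However, \eqref{eq:one} and \eqref{eq:two} were derived without it, and they describe the behaviour near an arbitrary radius.

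\begin{prop}\label{prop:onesided}
For every $r_0>0$, the measures $S_A(r,\cdot)$ have weak limits $S_A(r_0+,\cdot)$ as $r\searrow r_0$ and $S_A(r_0-,\cdot)$ as $r\nearrow r_0$. Their total masses are $(V_A)'_+(r_0)$ and $(V_A)'_-(r_0)$, respectively, and
\begin{equation}\label{eq:order}
S_A(r_0+,\cdot)\leq S_A(r_0,\cdot)\leq S_A(r_0-,\cdot).
\end{equation}
\end{prop}

\begin{proof}
Let $K$ and $f$ be as in Section~\ref{s_proof}. Since $m$ has finite one-sided limits, the right side of \eqref{eq:two} tends to $0$ when $s$ and $r$ both approach $r_0$ strictly from the same side. By the Cauchy criterion, $r^{d-1}\int f\,d\sigma_r$ has one-sided limits at $r_0$, and by linearity this holds for all $f\in C(K)$. The two limits are positive linear functionals on $C(K)$, hence finite Borel measures by the Riesz representation theorem. Their masses are given by Lemma~\ref{lem:diff}. To obtain \eqref{eq:order}, pass to the limit in \eqref{eq:one}, first with $s=r_0$, $r\searrow r_0$ and then with $r=r_0$, $s\nearrow r_0$.
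\end{proof}

\begin{ex}
The three measures in \eqref{eq:order} can all be different. For $A=\{-1,1\}\subset\R$ and $r_0=1$ they are $\delta_{-2}+k\delta_0+\delta_2$ with $k=0,1,2$, respectively, where $\delta_x$ is the unit mass at $x$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{CLV21}
A. Chambolle, L. Lussardi, E. Villa: Anisotropic tubular neighborhoods of sets. \emph{Math. Z.} {\bf 299} (2021), 1257--1274.

\bibitem{EG92}
L.C. Evans, R.F. Gariepy: \emph{Measure Theory and Fine Properties of Functions.} CRC Press, Boca Raton, 1992.

\bibitem{HLW04}
D. Hug, G. Last, W. Weil: A local Steiner-type formula for general closed sets and applications. \emph{Math. Z.} {\bf 246} (2004), 237--272.

\bibitem{HS22}
D. Hug, M. Santilli: Curvature measures and soap bubbles beyond convexity. \emph{Adv. Math.} {\bf 411} (2022), 108802.

\bibitem{Kn51}
M. Kneser: \"Uber den Rand von Parallelk\"orpern. \emph{Math. Nachr.} {\bf 5} (1951), 241--251.

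\bibitem{RW10}
J. Rataj, S. Winter: On volume and surface area of parallel sets. \emph{Indiana Univ. Math. J.} {\bf 59} (2010), 1661--1686.

\bibitem{RW25}
J. Rataj, S. Winter: On volume and surface area of parallel sets. II. Surface measures and (non)differentiability of the volume. \emph{Bull. London Math. Soc.} (2025), doi:10.1112/blms.70006. Our references are to the version arXiv:2301.07429.

\bibitem{St76}
L.L. Stach\'o: On the volume function of parallel sets. \emph{Acta Sci. Math.} {\bf 38} (1976), 365--374.

\bibitem{To18}
I.P. T\'oth: Generalized H\"older continuity and oscillation functions. arXiv:1707.00357.

\bibitem{Wi19}
S. Winter: Localization results for Minkowski contents. \emph{J. London Math. Soc.} {\bf 99} (2019), 553--582.

\end{thebibliography}
\end{document}
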